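\documentclass[a4paper,11pt]{article}
\usepackage[english]{babel}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\real}{\mathbb{R}}

\begin{document}

\title{\bf A short proof of the classification of eternal solutions for a reaction-diffusion equation with weighted reaction}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short and elementary proof of the classification, due to Iagar and S\'anchez, of the compactly supported \emph{eternal solutions} of exponential self-similar form to
$$
\partial_tu=\Delta u^m+|x|^{\sigma}u^p, \qquad m>1, \quad 0<p<1, \quad \sigma=\frac{2(1-p)}{m-1}.
$$
The proof uses one scalar first order equation and a comparison with two explicit functions, and it is the same in every dimension $N\geq1$. It gives the minimal self-similar exponent and the two types of interface for $m+p>2$, the value of that exponent for $m+p=2$, and non-existence for $m+p<2$. We also obtain an explicit upper bound for the minimal exponent.
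\end{abstract}

\section{Introduction}

This paper is concerned with the reaction-diffusion equation
\begin{equation}\label{eq1}
u_t=\Delta u^m+|x|^{\sigma}u^p, \qquad x\in\real^N, \quad N\geq1,
\end{equation}
with exponents
\begin{equation}\label{exp}
m>1, \qquad 0<p<1, \qquad \sigma=\frac{2(1-p)}{m-1}.
\end{equation}
For this value of $\sigma$ it admits solutions of the form
\begin{equation}\label{SSS}
u(x,t)=e^{\alpha t}f(\xi), \qquad \xi=|x|e^{-\beta t}, \qquad \alpha=\frac{2\beta}{m-1},
\end{equation}
called \emph{eternal} because they make sense for all $t\in\real$. Iagar and S\'anchez \cite{IS22} classified those with compact support and $f(0)>0$. Our aim is to prove their classification by a much simpler argument.

The proof in \cite{IS22}, the only one we are aware of, is a phase plane analysis. It studies six critical points, four of them at infinity on the Poincar\'e sphere and one requiring center manifolds. It then follows the isoclines for small values of a parameter, builds a barrier for large values, and obtains uniqueness from expansions of two separatrices. Dimensions $N=1$ and $N=2$ and the case $m+p=2$ need analyses of their own. Similar techniques were later applied to $1<p<m$ in \cite{ILS}. For the equation with absorption in place of reaction, Iagar and Lauren\c{c}ot \cite{IL} combine shooting in $\beta$ with a three-dimensional dynamical system at the interface. The role of the sign of $m+p-2$ goes back to the work of de Pablo and V\'azquez \cite{dPV90, dPV91} on the case $\sigma=0$.

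A function \eqref{SSS} solves Eq. \eqref{eq1} when its profile satisfies
\begin{equation}\label{ODE}
(f^m)''+\frac{N-1}{\xi}(f^m)'-\alpha f+\beta\xi f'+\xi^{\sigma}f^p=0.
\end{equation}
We use the terminology of \cite{IS22}.

\begin{definition}
A \textbf{good profile with interface} is a function $f\in C^1([0,\xi_0))$, with $0<\xi_0<\infty$, which is positive on $[0,\xi_0)$, solves Eq. \eqref{ODE} on $(0,\xi_0)$ and satisfies
$$
f'(0)=0, \qquad \lim_{\xi\to\xi_0}f(\xi)=\lim_{\xi\to\xi_0}(f^m)'(\xi)=0.
$$
It is extended by zero for $\xi\geq\xi_0$. The interface is of \textbf{Type I}, respectively of \textbf{Type II}, if for some $C>0$
$$
f(\xi)\sim C(\xi_0-\xi)^{1/(m-1)}, \quad \text{respectively} \quad f(\xi)\sim C(\xi_0-\xi)^{1/(1-p)}, \quad \text{as } \xi\uparrow\xi_0.
$$
\end{definition}

Eq. \eqref{ODE} is invariant under $f\mapsto r^{-2/(m-1)}f(r\,\cdot)$ for $r>0$, so nothing is lost by taking $f(0)=1$. The three main theorems of \cite{IS22} are the following. Conditions \eqref{exp} are assumed throughout.

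\begin{theorem}[The range $m+p>2$]\label{th.1}
If $m+p>2$, there is a unique $\alpha^*>0$ such that a good profile with interface and with $f(0)=1$ exists if and only if $\alpha\geq\alpha^*$. For each such $\alpha$ the profile is unique, and

(a) its interface is of Type I if $\alpha=\alpha^*$;

(b) its interface is of Type II if $\alpha>\alpha^*$.
\end{theorem}

The proof also gives $\alpha^*<4\sqrt{m}/(m-1)$ in every dimension. This bound is the minimal exponent of the borderline case.

\begin{theorem}[The range $m+p=2$]\label{th.2}
If $m+p=2$, a good profile with interface and with $f(0)=1$ exists if and only if $\alpha\geq4\sqrt{m}/(m-1)$. For each such $\alpha$ it is unique and its interface is of Type I.
\end{theorem}

\begin{theorem}[The range $m+p<2$]\label{th.3}
If $m+p<2$, no value of $\alpha$ admits a good profile with interface.
\end{theorem}

\noindent\textbf{Remark.} Our starting point is the change of variables from the last section of \cite{IS22}, which turns \eqref{SSS} into a traveling wave of speed $\beta$. There it is applied after the classification, to draw conclusions about waves. We apply it first, and then write the flux of the wave as a function $P_\beta$ of its height. This reduction, comparison with upper solutions, monotonicity in the speed and the quadratic equation for $P_\beta'(0)$ are classical tools for traveling waves \cite{HR, FM, dPS, GK}. The closest model for our argument is the work of Malaguti and Marcelli \cite{MM, MM05} on degenerate Fisher-KPP equations, where the sharp front is the one of minimal speed.

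Our waves are unbounded, and the relevant one is selected by a condition at infinite height. What we add is that this condition orders the functions $P_\beta$ in every dimension, and that a single explicit upper solution works for all $m+p\geq2$. No result from the works cited above is used. We need only the contraction principle and the basic theory of regular ordinary differential equations.

\medskip

\noindent\textbf{Organization of the paper.} Section \ref{sec.first} derives the first order equation and shows that, for $m+p\geq2$, the admissible values of $\beta$ form a closed half-line. Theorems \ref{th.1}, \ref{th.2} and \ref{th.3} are then deduced in Sections \ref{sec.large}, \ref{sec.equal} and \ref{sec.lower}.

\section{Analysis of a first order equation}\label{sec.first}

\subsection{The change of variables. Local analysis at the origin}

Multiplying Eq. \eqref{ODE} by $\xi^{N-1}$ and integrating, we see that a positive solution with $f'(0)=0$ satisfies
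\begin{equation}\label{int}
(f^m)'(\xi)=-\beta\xi f(\xi)+\xi^{1-N}\int_0^{\xi}s^{N-1}\left[(\alpha+N\beta)f(s)-s^{\sigma}f(s)^p\right]ds.
\end{equation}
For a good profile with interface, letting $\xi\to\xi_0$ gives $\alpha+N\beta>0$, hence $\beta>0$. It is therefore enough to consider $\beta\geq0$; the value $\beta=0$ is kept for convenience. We set
$$
\gamma=\frac{2}{m-1}, \qquad \lambda=m\gamma=\gamma+2, \qquad \nu=\gamma+N,
$$
and
$$
B_\beta(w)=\beta w+(\lambda+\nu)w^m, \qquad k(w)=mw^{m-1}(w^p+\lambda\nu w^m).
$$
Since $\alpha=\gamma\beta$ and $\sigma+p\gamma=\gamma$, the substitution
\begin{equation}\label{change}
f(\xi)=\xi^{\gamma}w(y), \qquad y=\ln\xi,
\end{equation}
turns Eq. \eqref{ODE}, after division by $\xi^\gamma$, into
\begin{equation}\label{TW}
(w^m)_{yy}+(B_\beta(w))_y+w^p+\lambda\nu w^m=0.
\end{equation}
Where $w_y<0$, we regard the flux
\begin{equation}\label{flux}
P=-(w^m)_y=\lambda w^m-\xi^{1-\lambda}(f^m)'(\xi)
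\end{equation}
as a function of $w$. Dividing \eqref{TW} by $w_y=-P/(mw^{m-1})$, we obtain
\begin{equation}\label{P}
P'(w)=B_\beta'(w)-\frac{k(w)}{P(w)}.
\end{equation}

\begin{lemma}[Reduction to Eq. \eqref{P}]\label{lem.red}
For each $\beta\geq0$, Eq. \eqref{ODE} with $f(0)=1$, $f'(0)=0$ has a unique maximal positive solution, defined on $[0,\xi_0)$ with $\xi_0\leq\infty$. The corresponding $w$ decreases from $\infty$ to $0$ on $(-\infty,y_0)$, where $y_0=\ln\xi_0$. Its flux $P_\beta$ is a positive solution of \eqref{P} on $(0,\infty)$, has a finite limit $P_\beta(0)\geq0$, and satisfies
\begin{equation}\label{infty}
P_\beta(w)=\lambda w^m-\frac{\gamma\beta}{N}\,w+o(w) \qquad \text{as } w\to\infty.
\end{equation}
For each $w>0$, the map $\beta\mapsto P_\beta(w)$ is continuous.
\end{lemma}

\begin{proof}
Let $\beta$ range over a bounded set, and let $h=f^m$ be continuous on $[0,\delta]$ with values in $[1/2,2]$, where $\delta\leq1$. The right-hand side of \eqref{int} is $O(\xi)$, and it is Lipschitz in $h$ for the supremum norm with constant $O(\xi)$. For small $\delta$, integrating \eqref{int} from $h(0)=1$ thus defines a contraction. This gives a unique local solution, which depends continuously on $\beta$ in $C^1([0,\delta])$. Decreasing $\delta$ if necessary, we have $P=\xi^{-\lambda}(\lambda h-\xi h')>0$ on $(0,\delta]$. As $\xi\to0$, we have $w\sim\xi^{-\gamma}\to\infty$, and \eqref{int} gives $h'(\xi)=\alpha\xi/N+o(\xi)$. Inserting this in \eqref{flux} proves \eqref{infty}.

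We now continue $P$ as a solution of \eqref{P} towards smaller $w$. It stays away from zero on compact subsets of $(0,\infty)$, because $P'<0$ wherever $P<k/B_\beta'$. It stays bounded above, because
$$
\Big(P^2+2\int_0^wk(s)\,ds\Big)'=2B_\beta'P>0.
$$
Hence $P$ exists on $(0,\infty)$, and the same monotonicity shows that it has a finite limit at $0$. Solving $w_y=-P(w)/(mw^{m-1})$ continues $w$, as a solution of \eqref{TW}, until it tends to zero at some $y_0\leq\infty$. Beyond $\xi=\delta$ the equations are regular, so uniqueness and continuous dependence on $\beta$ persist.
\end{proof}

Uniqueness of the profile in Theorems \ref{th.1} and \ref{th.2} is contained in Lemma \ref{lem.red}. By \eqref{flux}, this profile is a good profile with interface exactly when $\xi_0<\infty$ and $\beta$ belongs to
$$
S=\{\beta\geq0: P_\beta(0)=0\}.
$$
Since $P_\beta'<B_\beta'$ and $B_\beta(0)=0$, we can also write
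\begin{equation}\label{S}
S=\{\beta\geq0: P_\beta(w)\leq B_\beta(w) \text{ for all } w>0\}.
\end{equation}

\subsection{Local analysis at the interface}

For $m+p\geq2$ we put
$$
\mu=\lim_{w\to0}\frac{k(w)}{w}=\begin{cases}0, & m+p>2,\\ m, & m+p=2.\end{cases}
$$

\begin{lemma}[The slope at $w=0$]\label{lem.slope}
Let $\beta\in S$.

(a) The quotient $k/P_\beta$ does not tend to infinity as $w\to0$, and $\beta>0$.

(b) If $m+p\geq2$, the limit $\ell(\beta)=\lim_{w\to0}P_\beta(w)/w$ exists, and
\begin{equation}\label{quad}
\ell(\beta)^2-\beta\ell(\beta)+\mu=0.
\end{equation}
\end{lemma}

\begin{proof}
(a) If $k/P_\beta\to\infty$, then $P_\beta'\to-\infty$ by \eqref{P}. This is impossible for a positive function vanishing at $0$. For $\beta=0$, \eqref{S} would give $k/P_0\geq k/B_0\geq mw^{p-1}/(\lambda+\nu)\to\infty$, so $\beta>0$.

(b) By \eqref{S}, $z=P_\beta/w$ is bounded near $0$. If it has no limit, choose $c$ strictly between its lower and upper limits with $\beta-\mu/c-c\neq0$. At points where $z=c$,
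$$
wz'=B_\beta'(w)-\frac{k(w)}{cw}-c=\beta-\frac{\mu}{c}-c+o(1) \qquad \text{as } w\to0.
$$
Near $0$, the level $c$ can thus be crossed in one direction only, hence at most once. This contradicts the choice of $c$, so $\ell=\ell(\beta)$ exists.

If $\ell>0$, then $P_\beta'\to\beta-\mu/\ell$ by \eqref{P}, and this limit equals $\ell$ by l'H\^opital's rule. If $\ell=0$, then $\mu=0$ by part (a). In both cases \eqref{quad} holds.
\end{proof}

\begin{lemma}[The type of the interface]\label{lem.type}
Let $m+p\geq2$ and $\beta\in S$. Then $\xi_0<\infty$, so that $f$ is a good profile with interface. The interface is of Type I if $\ell(\beta)>0$, and of Type II if $\ell(\beta)=0$.
\end{lemma}

\begin{proof}
All limits are taken as $y\to y_0$. If $\ell=\ell(\beta)>0$, then
$$
(w^{m-1})_y=-\frac{m-1}{m}\,\frac{P_\beta(w)}{w}\to-\frac{m-1}{m}\,\ell<0.
$$
As $w$ is positive and tends to zero, this forces $y_0<\infty$ and $w^{m-1}\sim(m-1)\ell(y_0-y)/m$. By \eqref{change},
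$$
f(\xi)^{m-1}\sim\frac{m-1}{m}\,\ell\,\xi_0(\xi_0-\xi).
$$

If $\ell=0$, let $G=(w^m)_y+B_\beta(w)=B_\beta(w)-P_\beta(w)$. Then $G\sim\beta w$, and Eq. \eqref{TW} reads $G_y=-w^p-\lambda\nu w^m$. Therefore
$$
(G^{1-p})_y\to-(1-p)\beta^{-p}<0.
$$
Again $y_0<\infty$, and now $w^{1-p}\sim(1-p)(y_0-y)/\beta$. By \eqref{change},
\[
f(\xi)^{1-p}\sim\frac{1-p}{\beta}\,\xi_0^{\sigma-1}(\xi_0-\xi). \qedhere
\]
\end{proof}

\subsection{Global analysis}

\begin{lemma}[Comparison]\label{lem.comp}
Let $Q\in C^1((0,w_0])$ be positive, with $Q'<B_\beta'-k/Q$ on $(0,w_0]$. If $P_\beta(w_0)<Q(w_0)$, then $P_\beta<Q$ on $(0,w_0]$.
\end{lemma}

\begin{proof}
At the largest zero of $Q-P_\beta$ we would have $Q'\geq P_\beta'=B_\beta'-k/Q$.
\end{proof}

If $0\leq\beta_1<\beta_2$, then $B_{\beta_1}'<B_{\beta_2}'$, and $P_{\beta_2}<P_{\beta_1}$ for all large $w$ by \eqref{infty}. Lemma \ref{lem.comp} with $\beta=\beta_2$ and $Q=P_{\beta_1}$ gives
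\begin{equation}\label{mono}
P_{\beta_2}<P_{\beta_1} \qquad \text{on } (0,\infty).
\end{equation}

\begin{proposition}\label{prop.S}
If $m+p\geq2$, then $S=[\beta^*,\infty)$ for some $\beta^*\in(0,2\sqrt{m}\,]$. Moreover, $\ell(\beta)\leq\beta/2$ for $\beta\geq2\sqrt{m}$.
\end{proposition}

\begin{proof}
Let $\beta\geq2\sqrt{m}$ and $Q(w)=\lambda w^m+\beta w/2$. Then $B_\beta'-Q'=\beta/2+m\nu w^{m-1}$, and
$$
Q(B_\beta'-Q')-k=\frac{\beta^2}{4}\,w+\frac{\beta}{2}(\lambda+m\nu)w^m-mw^{m+p-1}\geq m\left(w+w^m-w^{m+p-1}\right)>0.
$$
Here we used $\beta/2>1$, $\nu>1$ and $1\leq m+p-1<m$. By \eqref{infty}, $P_\beta<Q$ for all large $w$, so $P_\beta<Q$ on $(0,\infty)$ by Lemma \ref{lem.comp}. Hence $\beta\in S$ and $\ell(\beta)\leq\beta/2$.

The set $S$ is closed, by \eqref{S} and the continuity of $\beta\mapsto P_\beta(w)$. By \eqref{mono}, it contains every number larger than one of its elements. Finally, $0\notin S$ by Lemma \ref{lem.slope}(a).
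\end{proof}

\section{Analysis of the range $m+p>2$}\label{sec.large}

\begin{proof}[Proof of Theorem \ref{th.1}]
By Lemmas \ref{lem.red} and \ref{lem.type} and Proposition \ref{prop.S}, a good profile with interface and with $f(0)=1$ exists, and is unique, exactly for $\alpha\geq\alpha^*:=\gamma\beta^*$. It remains to find its type. Since $\mu=0$, \eqref{quad} says that $\ell(\beta)$ is either $0$ or $\beta$.

\medskip

\noindent\textbf{Type II for $\beta>\beta^*$.} By \eqref{mono}, $\ell(\beta)\leq\ell(\beta^*)\leq\beta^*<\beta$. Hence $\ell(\beta)=0$.

\medskip

\noindent\textbf{Type I for $\beta=\beta^*$.} Suppose that $\ell(\beta^*)=0$, and put $c=\beta^*/2$. Since also $\mu=0$, there is $w_0>0$ such that
$$
P_{\beta^*}(w_0)<cw_0 \qquad \text{and} \qquad k(w)\leq\frac{c^2}{2}\,w \quad \text{on } (0,w_0].
$$
By continuity, $P_\beta(w_0)<cw_0$ for some $\beta\in(3c/2,\beta^*)$. For this $\beta$, the line $Q=cw$ satisfies
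$$
B_\beta'-\frac{k}{Q}>\beta-\frac{c}{2}>c=Q' \qquad \text{on } (0,w_0].
$$
Lemma \ref{lem.comp} gives $P_\beta<cw$ on $(0,w_0]$. Thus $\beta\in S$, although $\beta<\beta^*$. This contradiction shows that $\ell(\beta^*)=\beta^*>0$.

\medskip

Parts (a) and (b) now follow from Lemma \ref{lem.type}.
\end{proof}

\noindent\textbf{Remark.} We have $\ell(\beta^*)=\beta^*$, while $\ell(\beta)\leq\beta/2$ for $\beta\geq2\sqrt{m}$. Hence $\beta^*<2\sqrt{m}$, which is the bound $\alpha^*<4\sqrt{m}/(m-1)$ announced in the Introduction.

\section{Analysis of the range $m+p=2$}\label{sec.equal}

\begin{proof}[Proof of Theorem \ref{th.2}]
Now $\mu=m$. For $\beta\in S$, equation \eqref{quad} has the real root $\ell(\beta)$, so $\beta\geq2\sqrt{m}$. With Proposition \ref{prop.S}, this gives $S=[2\sqrt{m},\infty)$, which corresponds to $\alpha\geq4\sqrt{m}/(m-1)$. Since $0$ is not a root of \eqref{quad}, we have $\ell(\beta)>0$ on $S$. Lemmas \ref{lem.red} and \ref{lem.type} give, for each $\beta\in S$, a unique good profile with $f(0)=1$, whose interface is of Type I.
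\end{proof}

\section{Non-existence in the range $m+p<2$}\label{sec.lower}

\begin{proof}[Proof of Theorem \ref{th.3}]
A good profile with interface, rescaled so that $f(0)=1$, would give some $\beta\in S$. By \eqref{S},
$$
\frac{k(w)}{P_\beta(w)}\geq\frac{k(w)}{B_\beta(w)}\geq\frac{mw^{m+p-2}}{\beta+(\lambda+\nu)w^{m-1}}\to\infty \qquad \text{as } w\to0,
$$
contrary to Lemma \ref{lem.slope}(a).
\end{proof}

\end{document}
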